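\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}

\title{Automatic series and the lifting of algebraic relations between values of Mahler functions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\footnotesize\textbf{Abstract}: Over a function field of characteristic $p$, G.~Fernandes proved that homogeneous algebraic relations between values of $d$-Mahler functions lift to relations between the functions, provided that the functions generate a regular extension. We determine what happens without this hypothesis. If $d$ is not a power of $p$, the hypothesis always holds. If $d$ is a power of $p$, all relations lift once a single automatic series is admitted among the coefficients, and every automatic series over $\F_d$ is needed for some system. We then prove a lifting theorem in any number of variables, with no hypothesis on the extension and no independence condition on the point. Relations lift along the Zariski closure of the orbit, and automatic series occur only if the spectral radius of the transformation is a rational power of $p$.}

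\section{Introduction}

Let $p$ be a prime and let $C$ be the completion of an algebraic closure of $\F_p((1/\theta))$. Its valuation is normalised by $\val\theta=-1$, and $|x|=p^{-\val x}$. Let $\K\subset C$ be a finite extension of $\F_p(\theta)$, with algebraic closure $\Kb\subset C$. We write $\K\{z\}$ for the ring of power series over $\K$ that converge near the origin. Given $d\geq2$, a column vector $f=(f_1,\dots,f_n)$ of such series satisfies a \emph{$d$-Mahler system} if
\begin{equation}\label{sys}
f(z^d)=A(z)f(z),\qquad A(z)\in\GL_n(\K(z)).
\end{equation}
This equation continues $f$ meromorphically to the open unit disc. A point $\alpha\in\Kb$ with $0<|\alpha|<1$ is \emph{regular} if $A$ is defined and invertible at every $\alpha^{d^k}$, $k\geq0$. A field extension $L/M$ is \emph{regular} if it is separable and $M$ is algebraically closed in $L$. Equivalently, $L$ is linearly disjoint from $\overline M$ over $M$.

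G.~Fernandes carried Ku.~Nishioka's theorem on transcendence degrees \cite{Ni} over to this setting \cite{F1}, and then refined it as follows \cite[Theorem 1.2]{F2}.

\begin{thm}[G. Fernandes]\label{old}
Let $f$ satisfy \eqref{sys}, let $\alpha$ be regular, and assume that $\Kb(z,f(z))$ is regular over $\Kb(z)$. If $P\in\Kb[X_1,\dots,X_n]$ is homogeneous and $P(f(\alpha))=0$, then there is $Q\in\Kb[z][X]$, homogeneous in $X$, with $Q(z,f(z))=0$ and $Q(\alpha,X)=P(X)$.
\end{thm}

She also showed that the assumption on the extension holds when $p\nmid d$, and that lifting fails without it, once the function $1$ is included among the $f_i$. This leaves open where the relations come from in general.

We call a series $a\in\F_q[[z]]$, with $q$ a power of $p$, \emph{automatic} if it is algebraic over $\F_q(z)$. The name is justified by Christol's theorem \cite{Chr}. Such a series satisfies $a(z^q)=a(z)^q$, converges for $|z|<1$, and takes algebraic values at algebraic points. Our first theorem says that these series are the only obstruction to lifting.

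\begin{thm}\label{one}
Let $f$ satisfy \eqref{sys}. There is a series $a(z)\in\Kb(z,f(z))$, equal to $0$ if $d$ is not a power of $p$, and automatic with coefficients in $\F_d$ otherwise, with the following properties.
\begin{enumerate}
\item The field $\Kb(z,f(z))$ is regular over $\Kb(z,a(z))$.
\item For every regular point $\alpha$ and every homogeneous $P\in\Kb[X_1,\dots,X_n]$ with $P(f(\alpha))=0$, there is $Q\in\Kb[z,a(z)][X]$, homogeneous in $X$, such that
\[
Q(z,f(z))=0\quad\text{and}\quad Q(\alpha,X)=P(X).
\]
\end{enumerate}
\end{thm}

The series $a$ depends neither on $\alpha$ nor on $P$. Section \ref{sharp} shows that every automatic series over $\F_d$ is needed for some system. Inhomogeneous relations are covered by adding the function $1$ to $f$. We deduce an unconditional form of the dichotomy in \cite[Corollary 1.2]{F2}.

\begin{cor}\label{dich}
In Theorem \ref{one}, assume that $\F_d\subset\K$ if $d$ is a power of $p$. Let $g$ be one of the $f_i$, and consider the points $\alpha\in\Kb$, $0<|\alpha|<1$, of its disc of convergence, regular or not.
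\begin{enumerate}
\item The number $g(\alpha)$ is transcendental over $\Kb$ or lies in $\K(\alpha,a(\alpha))$.
\item If $g$ is transcendental over $\Kb(z)$ and $r<1$, then $g(\alpha)$ is algebraic for only finitely many such $\alpha$ with $|\alpha|\leq r$.
\end{enumerate}
\end{cor}

Values at several points, or series such as $\sum z^{F_k}$ with Fibonacci exponents, require several variables. Let $z=(z_1,\dots,z_N)$ and $G=\mathbb G_m^N$. A nonsingular $N\times N$ matrix $T=(t_{ij})$ with entries in $\N$ acts on $G$ by $(Tz)_i=\prod_jz_j^{t_{ij}}$, so that $(Tz)^v=z^{vT}$ for a row vector $v$. Consider $f\in\K\{z\}^n$ with
\begin{equation}\label{sysN}
f(Tz)=A(z)f(z),\qquad A(z)\in\GL_n(\K(z)).
\end{equation}
As is usual in Mahler's method, we assume that $T$ has an eigenvector with positive coordinates. The corresponding eigenvalue is the spectral radius $\rho$. A point $\alpha\in G(\Kb)$ is \emph{regular} if $T^k\alpha\to0$ and $A$ is defined and invertible at every $T^k\alpha$. Then $\rho>1$, and \eqref{sysN} defines $f$ near $\alpha$.

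Let $Z\subset G$ be the Zariski closure of $\{T^k\alpha:k\geq k_0\}$, where $k_0$ is so large that this closure no longer depends on it. Put $V=T^{-k_0}(Z)$. Then $\alpha\in V$, and $V=G$ if the orbit is Zariski dense.

We define a ring of coefficients $R_T$. If $\rho$ is not a rational power of $p$, let $R_T=\Kb[z]$. Otherwise, choose $\ell\geq1$ such that $\rho^\ell$ is a power of $p$, and any nonzero $u\in\N^N$ with $uT^\ell=\rho^\ell u$. Such a $u$ exists by the Perron--Frobenius theorem. Let
\[
R_T=\Kb[z]\,[\,a(z^u):a\text{ automatic}\,].
\]
Since $|\alpha^u|<1$, the elements of $R_T$ are analytic at $\alpha$. Our most general result is the following.

\begin{thm}\label{main}
Let $f$ satisfy \eqref{sysN}, let $\alpha$ be any regular point, and let $P\in\Kb[X_1,\dots,X_n]$ be homogeneous. Then $P(f(\alpha))=0$ if and only if there is $Q\in R_T[X]$, homogeneous in $X$, such that
\[
Q(z,f(z))=0\ \text{ for all $z\in V(C)$ near $\alpha$},\qquad Q(\alpha,X)=P(X).
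\]
If the orbit of $\alpha$ is Zariski dense, one can choose $Q$ with $Q(z,f(z))=0$ in $\Kb[[z]]$.
\end{thm}

For $T=dI_N$, this describes all relations between values of $d$-Mahler functions at $N$ arbitrary regular points.

The point $\alpha$ is called \emph{$T$-independent} if there is no nonzero $v\in\Z^N$ with $(T^k\alpha)^v=1$ for all $k$ in an infinite arithmetic progression. In characteristic zero, this is the condition in D.~Masser's vanishing theorem \cite{Mas}. In characteristic $p$ it does not allow one to replace $V$ by $G$ (Section \ref{additive}). It does so if we exclude eigenvalues of Frobenius type.

\begin{cor}\label{indep}
In Theorem \ref{main}, assume that $\alpha$ is $T$-independent and that no eigenvalue of $T$ has a positive integer power in $\{1,p,p^2,\dots\}$. Then the following hold.
\begin{enumerate}
\item No nonzero $g\in\K\{z\}$ vanishes at $T^k\alpha$ for all large $k$.
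\item The extension $\Kb(z,f(z))/\Kb(z)$ is regular.
\item Every homogeneous relation over $\Kb$ between the $f_i(\alpha)$ is the specialization of a homogeneous relation over $\Kb[z]$ between the $f_i(z)$.
\end{enumerate}
\end{cor}

Over number fields, the lifting theorem in one variable is due to P.~Philippon \cite{Ph} and to B.~Adamczewski and C.~Faverjon \cite{AF1}. Other proofs appear in \cite{NS,AF3}. In several variables, Adamczewski and Faverjon \cite{AF2} proved it at $T$-independent points, when no eigenvalue is a root of unity, with algebraic functions as coefficients. E.~Brechler \cite{Br} recently showed that polynomial coefficients suffice. Corollary \ref{indep} is the analogue of these two results.

In characteristic $p$, G.~Estienne \cite{Es}, following D.~Adam and L.~Denis, extended the equality of transcendence degrees of \cite{F1} to systems with automatic series among their coefficients, for $d$ a power of $p$. For such $d$, part 2 of Theorem \ref{one} is also a close relative of the Anderson--Brownawell--Papanikolas criterion for Frobenius difference systems \cite{ABP}, as refined by C.-Y.~Chang \cite{Ch}. We know of no earlier lifting theorem for Mahler systems in several variables in characteristic $p$. Our proofs use none of the transcendence theorems just quoted. We do not treat matrices $T$ without a positive eigenvector, nor singular points when $N\geq2$.

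Section \ref{s2} contains the transcendence argument, the description of the algebraic elements of Mahler extensions, and the proof of Theorem \ref{one}. Theorem \ref{main} is proved in Section \ref{s3} and the corollaries in Section \ref{s4}. Section \ref{s5} gives examples.

\section{Proof of Theorem \ref{one}}\label{s2}

We shall use two facts from field theory \cite[VIII, \S\S3--4]{La}.
\begin{itemize}
\item[(F1)] If two extensions of $M$ are free (algebraically independent) over $M$ and one of them is regular, then they are linearly disjoint over $M$.
\item[(F2)] Let $M\subset M_1\subset M_2$ and $M\subset L$. Then $L$ is linearly disjoint from $M_2$ over $M$ if and only if $L$ is linearly disjoint from $M_1$ over $M$ and $LM_1$ is linearly disjoint from $M_2$ over $M_1$. In particular, if $M_1/M$ is algebraic and linearly disjoint from $L$, and if $LM_1/M_1$ is regular, then $L/M$ is regular.
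\end{itemize}

\subsection{A conditional version of Theorems \ref{one} and \ref{main}}\label{cond}

We work with \eqref{sysN}, of which \eqref{sys} is the case $N=1$. We replace $\K$ by a finite extension whenever convenient. In particular, $\alpha\in G(\K)$. Put $\alpha_k=T^k\alpha$ and $A_k(z)=A(T^{k-1}z)\cdots A(z)$. We have $\val\alpha_k=T^k\val\alpha$. Comparison with a positive eigenvector gives $c>0$ such that, for large $k$,
\begin{equation}\label{growth}
\|T^k\|=O(\rho^k),\qquad \val(\alpha_k)_i\geq c\rho^k\quad(1\leq i\leq N).
\end{equation}
In this subsection we assume:
\begin{itemize}
\item[(D)] All the tails $\{\alpha_k:k\geq k_1\}$ have the same Zariski closure $Y\subset G$, and $Y$ is irreducible.
\end{itemize}
By (D), there is a nonprincipal ultrafilter $\mathcal U$ on $\N$ containing $\{k:\alpha_k\notin W\}$ for every proper closed subset $W$ of $Y$. The words \emph{almost all $k$} refer to $\mathcal U$.

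For $x=(x_k)$ in the ultrapower $C^{\mathcal U}$, put
\[
w(x)=\lim_{\mathcal U}\rho^{-k}\val x_k\in[-\infty,+\infty].
\]
Then $\mathcal O=\{w>-\infty\}$ is a valuation ring with maximal ideal $\{w=+\infty\}$, and $w$ induces a real valuation on its residue field. Let $\CC$ be the completion of that field. It contains $\Kb$, on which $w$ is trivial.

Let $\xi$ be the point $(\alpha_k)_k$. By \eqref{growth}, $w(\xi_i)\geq c$, so $g(\xi)\in\CC$ is defined for every $g\in\Kb[[z]]$. If $g$ is convergent, then $g(\xi)$ is the class of $(g(\alpha_k))_k$. Indeed, both differ from the value at $\xi$ of the truncation of $g$ at order $D$ by an element of valuation at least $cD$.

For $x\in\K^r$, let the height $h(x)$ be the degree of the supremum of the polar divisors of its coordinates. Thus $h(\alpha_k)=O(\rho^k)$. The product formula gives $c_0$ with $|\val x|\leq c_0h(x)$ for $x\in\K^*$. Let $x=(x_k)$ be a sequence in $\K^r$ with $h(x_k)\leq c_1\rho^k$ for large $k$. For a polynomial $P$ over $\K$ we have $h(P(x_k))\leq h(x_k)\deg P+O(1)$. This yields Liouville's inequality
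\begin{equation}\label{liou}
|w(P(x))|\leq c_0c_1\deg P\qquad\text{whenever }P(x)\neq0\text{ in }C^{\mathcal U}.
\end{equation}
So $\mathcal O$ contains the field $\K(x)$, and hence also its algebraic closure in $C^{\mathcal U}$. Both fields therefore embed in $\CC$. In particular, $\Kb(\xi)\subset\CC$ is the function field of $Y$.

Let $I\subset\K[z]$ be the ideal of $Y$. Let $B$ be the image, and $\mathfrak p$ the kernel, of the map $\K[[z]]\to\CC$, $g\mapsto g(\xi)$. The next lemma is Mahler's auxiliary function argument, written as a dimension count. It is in the spirit of \cite{CZ} and of the relation matrices of \cite{AF2,AF3}.

\begin{lem}\label{free}
We have $\dim B=\dim Y$. If $\lambda=(\lambda_k)$ is a sequence in $\K^r$ with $h(\lambda_k)=O(\rho^k)$, then $\K(\xi,\lambda)$ and $\Frac B$ are free over $\K(\xi)$.
\end{lem}

\begin{proof}
Let $m=\dim Y$. The ring $\K[[z]]/I\K[[z]]$ is the completion of $\K[\xi]$ at the origin, so it has dimension $m$. Hence $\dim B\leq m$.

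Choose a transcendence basis $x_1,\dots,x_s$ of $\K(\xi,\lambda)$ over $\K(\xi)$ among the products of the coordinates of $\lambda$ by $\xi_1^e$, with $e$ large. Then all $\xi_i$ and $x_j$ have valuation at least some $\varepsilon>0$. Let $B'=B[x_1,\dots,x_s]$, and let $s'\leq s$ be its transcendence degree over $B$. The ideal $\mathfrak n=(\xi,x)B'$ is maximal with residue field $\K$, and $w\geq j\varepsilon$ on $\mathfrak n^j$. The dimension inequality \cite[Theorem 15.5]{Mat} gives $\operatorname{ht}\mathfrak n\leq\dim B+s'$. By the Hilbert--Samuel theorem,
\[
\dim_\K B'/\mathfrak n^j=O(j^{\dim B+s'}).
\]
On the other hand, the values at $(\xi,x)$ of the polynomials of degree at most $D$ form a $\K$-space of dimension at least $\binom{D+m+s}{m+s}$. By \eqref{liou}, this space injects into $B'/\mathfrak n^j$ for some $j=O(D)$. Therefore $m+s\leq\dim B+s'$, which forces $\dim B=m$ and $s'=s$.
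\end{proof}

\begin{lem}\label{zero}
The prime $\mathfrak p$ is minimal over $I\K[[z]]$. In particular, $\mathfrak p=0$ if $Y=G$. If $g\in\K\{z\}\cap\mathfrak p$, then for almost all $k$ the function $g$ vanishes on $Y(C)$ near $\alpha_k$.
\end{lem}

\begin{proof}
The first assertion follows from $\dim B=\dim Y$. It implies that $(I\K[[z]]:g^j)\not\subset\mathfrak p$ for some $j\geq1$.

The local ring $\K\{z\}=\K[[z]]\cap C\{z\}$ inherits Weierstrass division from these two rings, by uniqueness of the division. So it is noetherian, and its completion $\K[[z]]$ is flat over it. The above colon ideal is thus generated by $(I\K\{z\}:g^j)$. Hence there is $g_1\in\K\{z\}$ with $g_1(\xi)\neq0$ and $g_1g^j\in I\K\{z\}$. Then $g_1g^j$ vanishes on $Y(C)$ in a neighbourhood of the origin, while $g_1(\alpha_k)\neq0$ for almost all $k$.
\end{proof}

\begin{prop}\label{lift}
Let $R$ be generated over $\Kb[z]$ by a possibly empty family of series $a(z^u)$, with $a$ automatic and $u\in\N^N\setminus\{0\}$. Let $M\subset\CC$ be the fraction field of $\{g(\xi):g\in R\}$, and assume that $M(f(\xi))/M$ is regular. Let $P\in\Kb[X]$ be homogeneous with $P(f(\alpha))=0$.

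Then, for almost all $k$, there is a homogeneous $Q_k\in R[X]$ such that $Q_k(\alpha_k,A_k(\alpha)X)=P(X)$ and $Q_k(z,f(z))$ vanishes on $Y(C)$ near $\alpha_k$. If $Y=G$, then $Q_k(z,f(z))=0$ in $\Kb[[z]]$.
\end{prop}

\begin{proof}
We may assume that $P\in\K[X]$. Let $\Phi(z)$ be the vector of the monomials of degree $\deg P$ in $f(z)$, and let $\lambda_k$ be the vector of coefficients of $P(A_k(\alpha)^{-1}X)$. Then
\[
\lambda_k\cdot\Phi(\alpha_k)=0,\qquad h(\lambda_k)=O(1+\rho+\dots+\rho^{k})=O(\rho^k).
\]
Hence $\lambda\cdot\Phi(\xi)=0$ in $\CC$.

Let $L$ be the algebraic closure of $\K(\xi,\lambda)$ in $C^{\mathcal U}$, embedded in $\CC$. For $a$ automatic, the sequence $(a(\alpha_k^u))_k$ is algebraic over $\F_p(\xi^u)$. So $M\subset L$, and $M$ is algebraic over $\K(\xi)$. By Lemma \ref{free}, $L$ and $M(f(\xi))$ are free over $M$. By (F1) they are linearly disjoint. Thus $\lambda$ is an $L$-linear combination of finitely many vectors $r_j(\xi)$, where $r_j$ has entries in $R$ and $r_j(\xi)\cdot\Phi(\xi)=0$.

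This expression of $\lambda$ is an identity in $L\subset C^{\mathcal U}$. Hence, for almost all $k$, we have $\lambda_k=\sum_j\mu_{kj}r_j(\alpha_k)$ with $\mu_{kj}\in C$. All these vectors have entries in $\Kb$, so we can take $\mu_{kj}\in\Kb$. Let $Q_k$ be the form with coefficient vector $\sum_j\mu_{kj}r_j(z)$. Lemma \ref{zero}, applied to the finitely many series $r_j\cdot\Phi$, concludes the proof.
\end{proof}

As in \cite{Ph,F2}, the functional equation brings such a relation back to $\alpha$. Choose $\delta\in\K[z]$ with $\delta(\alpha)\neq0$ such that $\delta A_k$ has polynomial entries, and put
\begin{equation}\label{pull}
Q(z,X)=Q_k\Bigl(T^kz,\frac{\delta(z)}{\delta(\alpha)}A_k(z)X\Bigr).
\end{equation}
Then $Q(\alpha,X)=P(X)$, and $Q(z,f(z))$ is a polynomial multiple of $Q_k(T^kz,f(T^kz))$.

\subsection{Algebraic elements of Mahler extensions}\label{alg}

We use a setting wide enough for Section \ref{s3}. Let $\Omega$ be an algebraically closed field of characteristic $p$. Let $\rho>1$ be a real algebraic integer whose other conjugates have modulus less than $\rho$. Let $\Gamma\neq0$ be a finitely generated subgroup of $\Q(\rho)$ with $\rho\Gamma\subset\Gamma$. Write $|\gamma|'$ for the largest modulus of the images of $\gamma$ under the complex embeddings of $\Q(\rho)$ other than the inclusion, with $|\gamma|'=0$ if $\rho\in\Z$. Put $\|\gamma\|=\max(|\gamma|,|\gamma|')$. Subsets of $\Gamma$ that are bounded for this norm are finite.

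Let $H$ be the set of series $\sum_{\gamma\in\Gamma}x_\gamma t^\gamma$ over $\Omega$ whose support satisfies $\|\gamma\|\leq c(\gamma+c)$ for some $c>0$. Such a support has finitely many elements below any bound. The set $H$ is a field: one inverts a series by factoring out its lowest term and summing a geometric series. For $\Gamma=\Z$ we get $H=\Omega((t))$. Let $\Lambda=\Omega[t^\Gamma]$ be the ring of finite sums, a Laurent polynomial ring, and let $E_0=\Frac\Lambda$. An automorphism $\sigma$ of $\Omega$ and a homomorphism $\chi:\Gamma\to\Omega^*$ define an endomorphism of $H$ by
\[
\sigma\Bigl(\sum x_\gamma t^\gamma\Bigr)=\sum\sigma(x_\gamma)\chi(\gamma)t^{\rho\gamma}.
\]

\begin{prop}\label{struct}
Let $\EE\subset H$ be a finitely generated extension of $E_0$ with $\sigma(\EE)\subset\EE$, and let $E$ be the algebraic closure of $E_0$ in $\EE$. Then $\EE/E$ is regular, and the following hold.
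\begin{enumerate}
\item[(a)] If $\rho$ is not a power of $p$, then $E=E_0$.
\item[(b)] Let $\rho=q$ be a power of $p$, $\Gamma=\Z$ and $\chi=1$. Let $F$ be a $\sigma$-stable subfield of $\Omega$ with $\overline F=\Omega$, in which every solution of $\sigma(x)=x^q$ lies in $\F_q$. If $\EE$ is generated over $E_0$ by elements of $F((t))$, then $E=\Omega(t,a)$ for an automatic series $a\in\F_q[[t]]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(\varphi,\mu)$ denote either $(\sigma,\rho)$ or $(x\mapsto x^p,\,p)$, and let $r$ run over representatives of the finite group $\Gamma/\mu\Gamma$. The $t^r$ form a basis of $\Lambda$ over $\varphi(\Lambda)$, and of $E_0$ over $\varphi(E_0)$. They are linearly independent over $\varphi(H)$, whose elements are supported in $\mu\Gamma$. So $E_0$ and $\varphi(H)$ are linearly disjoint over $\varphi(E_0)$.

For the Frobenius map, this is Mac Lane's criterion for $H/E_0$ to be separable. Hence $E/E_0$ is finite and separable, and $\EE/E$ is regular. For both choices of $\varphi$ we have $\varphi(E)\subset E$. By linear disjointness, $\varphi$ maps a basis of $E/E_0$ to a basis. Consequently
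\begin{equation}\label{dec}
E=E_0\,\varphi(E)=\bigoplus_rt^r\varphi(E),\qquad \Tr_{E/E_0}\circ\varphi=\varphi\circ\Tr_{E/E_0}.
\end{equation}

\smallskip\noindent\emph{Proof of (a) when $\rho$ is an integer.}
We adapt the use of Hurwitz's formula in \cite{Ro,F2}. We may take $\Gamma=\Z$. Write $\rho=p^sd'$ with $p\nmid d'$ and $d'>1$. Let $g$ be the genus of the function field $E/\Omega$, and let $\nu$ be the number of its places that are zeros or poles of $t$.

Put $E_1=\sigma(E)(t^{p^s})$. By \eqref{dec}, $E_1/\sigma(E)$ is separable of degree $d'$, and $E/E_1$ is purely inseparable. Both $\sigma(E)$ and $E_1$ have genus $g$, and in both the function $t^\rho$ has $\nu$ distinct zeros and poles. For $\sigma(E)$ this holds by transport of structure, and for $E_1$ by pure inseparability. Counting only these places in Hurwitz's formula, we get
\[
2g-2\geq d'(2g-2)+(d'\nu-\nu).
\]
Thus $\nu\leq2$, so $t$ has a single zero in $E$. This zero is simple because $E\subset\Omega((t))$. Hence $[E:\Omega(t)]=1$.

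\smallskip\noindent\emph{Proof of (a) when $\rho$ is irrational.}
Let $\mathcal D$ be the set of $x\in E$ such that $\Tr(xb)\in\Lambda$ for every $b\in E$ integral over $\Lambda$. It is a finitely generated $\Lambda$-module that spans $E$ over $E_0$. It plays the part of the differentials in D.~Speyer's proof of Christol's theorem (see \cite{Bri}).

Write $x\in\mathcal D$ as $\sum t^r\varphi(x_r)$ with $x_r\in E$. For $b$ integral, \eqref{dec} gives
\[
\sum_rt^r\varphi(\Tr(x_rb))=\Tr(x\varphi(b))\in\Lambda.
\]
So every $x_r$ lies in $\mathcal D$. If $g=(g_i)$ is a column of generators of $\mathcal D$, it follows that
\begin{equation}\label{two}
g=U\sigma(g)\quad\text{and}\quad g=U'\,(g_i^p)_i
\end{equation}
for some matrices $U,U'$ over $\Lambda$. Let $\Sigma$ be the union of the supports of the $g_i$. It suffices to prove that $\Sigma$ is finite. Suppose that it is not.

The first equation in \eqref{two} gives $\Sigma\subset\Delta+\rho\Sigma$ with $\Delta$ finite. Let $\kappa$ be the upper limit of $|\gamma|'/\gamma$ as $\gamma\to\infty$ in $\Sigma$. It is finite by the definition of $H$, and the inclusion gives $\kappa\leq\kappa|\rho|'/\rho$. Hence $\kappa=0$, that is,
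\begin{equation}\label{thin}
\max\{|\gamma|':\gamma\in\Sigma,\ \gamma\leq X\}=o(X)\qquad(X\to\infty).
\end{equation}

Now iterate the second equation $e$ times. This expresses $g_i$ as a combination of the $g_j^{p^e}$, with coefficients supported in $\|\gamma\|\leq cp^e$, where $c$ does not depend on $e$. Grouping the exponents modulo $p^e\Gamma$, we obtain a finite sum
\begin{equation}\label{cart}
g_i=\sum_rt^rx_r^{p^e},\qquad\|r\|\leq cp^e.
\end{equation}
Here the $r$ are distinct modulo $p^e\Gamma$, and the $x_r$ lie in the finite-dimensional $\Omega$-space $W$ spanned by the $t^\gamma g_j$ with $\|\gamma\|\leq2c$.

Choose $X_1$ such that every nonzero element of $W$ has an exponent at most $X_1$. The subspaces of elements of $W$ with no exponent in $(X_1,X]$ decrease with $X$, so they are constant from some $X_2$ on. Every element of $W$ with infinite support therefore has exponents $\gamma_1\leq X_1<\gamma_2\leq X_2$. These lie in a fixed finite set.

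Take $g_i$ with infinite support. For each $e$, some $x_r$ in \eqref{cart} has infinite support. So $\Sigma$ contains $r+p^e\gamma_1$ and $r+p^e\gamma_2$ for such a pair $\gamma_1\neq\gamma_2$. Both numbers are $O(p^e)$, and \eqref{thin} gives $p^e|\gamma_1-\gamma_2|'=o(p^e)$. This is impossible, because $|\gamma|'>0$ for $\gamma\neq0$ when $\rho$ is irrational.

\smallskip\noindent\emph{Proof of (b).}
This is a Frobenius descent, of the kind that underlies Drinfeld's lemma. Let $\tau$ be the automorphism $x\mapsto\sigma^{-1}(x^q)$ of $\Omega$, acting on $\Omega((t))$ through the coefficients. Then $\tau\sigma$ is the $q$-th power map of $\Omega((t))$. By \eqref{dec},
\[
\tau(E)=\tau(E_0\,\sigma(E))=E_0E^q=E.
\]
The group $\operatorname{Aut}(\Omega/F)$, acting through the coefficients, preserves $\EE$ and hence $E$.

For $D\geq0$, let $W_D$ be the set of $x\in E$ such that $t^Dx$ is integral over $\Omega[t]$ and $t^{-D}x$ is integral over $\Omega[t^{-1}]$. This Riemann--Roch space is finite-dimensional over $\Omega$, is stable under $\tau$ and $\operatorname{Aut}(\Omega/F)$, and generates $E$ for large $D$. Let $n_1<\dots<n_s$ be the $t$-adic orders of its nonzero elements. It has a unique basis $(a_i)$ such that the coefficient of $t^{n_j}$ in $a_i$ is $\delta_{ij}$.

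By uniqueness, $\tau$ and $\operatorname{Aut}(\Omega/F)$ fix every $a_i$. Each coefficient $x$ of $a_i$ thus satisfies $\sigma(x)=x^q$, and $x^{p^j}\in F$ for some $j$. It follows that $x\in\F_q$. Since $\F_q((t))$ and $\Omega$ are linearly disjoint over $\F_q$, the $a_i$ are separable algebraic over $\F_q(t)$. Take for $a$ a primitive element of the extension that they generate, multiplied by a suitable power of $t$.
\end{proof}

\subsection{End of the proof of Theorem \ref{one}}

Apply Proposition \ref{struct} with $\Omega=F=\Kb$, $\Gamma=\Z$, $t=z$, $\sigma g(z)=g(z^d)$ and $\EE=\Kb(z,f(z))$. This gives the series $a$ and part 1.

For part 2, condition (D) holds with $Y=G$, since the orbit is infinite. By Lemma \ref{zero}, evaluation at $\xi$ identifies $\EE$ with $\Kb(\xi,f(\xi))$ and sends $a(z)$ to $a(\xi)$. So Proposition \ref{lift} applies to $R=\Kb[z,a(z)]$. This ring is stable under $z\mapsto z^d$, because $a(z^d)=a(z)^d$. Formula \eqref{pull} gives the required polynomial $Q$.\qed

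\section{Proof of Theorem \ref{main}}\label{s3}

If $Q$ exists, then $P(f(\alpha))=0$ because $\alpha\in V$. We prove the converse.

\subsection{Reduction to a regularity statement}\label{red}

The eigenvalues of $T$ of modulus $\rho$ are products of $\rho$ by roots of unity, by the Perron--Frobenius theorem. They are semisimple by \eqref{growth}. Choose $m_0$ such that $\rho^{m_0}$ is the only eigenvalue of $T^{m_0}$ of maximal modulus. If $\rho$ is a rational power of $p$, take $m_0$ divisible by $\ell$. Then $R_T$ is stable under $z\mapsto T^{m_0}z$.

Among the Zariski closures of the sets $\{\alpha_{j+mk}:k\geq0\}$, with $j\geq0$ and $m>0$ multiples of $m_0$, choose a minimal one, $Y$. Every arithmetic subprogression is then dense in $Y$. As $T$ is a finite morphism, $T^m(Y)=Y$, and $T^m$ permutes the components of $Y$. A component containing $\alpha_j$ contains a subprogression, so $Y$ is irreducible. Thus $(T^m,\alpha_j)$ satisfies (D).

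Suppose that Proposition \ref{lift} applies, for some $R\subset R_T$, to $(T^m,\alpha_j)$ and the form $P(A_j(\alpha)^{-1}X)$. We have $Z=\bigcup_{0\leq i<m}T^i(Y)$, a union of irreducible sets of equal dimension. So $Y$ is a component of $Z$, and for almost all $k$ it is the only one through $\alpha_{j+mk}$. Take such a $k$ with $j+mk\geq k_0$ for which the conclusion of the proposition holds. Since $T^{j+mk}$ maps $V$ into $Z$, formula \eqref{pull} at the index $j+mk$ gives the required $Q$. If the orbit is dense, then $Y=G$ and we get an identity of power series.

We may therefore replace $(T,\alpha)$ by $(T^m,\alpha_j)$. From now on, $\rho$ is semisimple, all other eigenvalues have smaller modulus, $T(Y)=Y$, and all subprogressions of the orbit are dense in $Y$. It remains to find $R\subset R_T$ for which $M(f(\xi))/M$ is regular.

\subsection{The case where $\rho$ is not a rational power of $p$}\label{nonfrob}

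We need the following consequence, for tori, of the classification of invariant subvarieties in \cite[Theorem 3.1]{PR}.

\begin{thm}[R. Pink and D. Roessler]\label{PR}
Let $T$ be an isogeny of a torus over an algebraically closed field of characteristic $p$, and let $Y$ be an irreducible closed subvariety with $T(Y)=Y$. There are $T$-stable subtori $S\subset S'$ such that $SY=Y$, $Y$ lies in a coset of $S'$, and every eigenvalue of $T$ on $S'/S$ has a positive integer power in $\{1,p,p^2,\dots\}$.
\end{thm}

Here $S$ is the identity component of the reduced stabiliser of $Y$. The quotient $S'/S$ is isogenous to a product of tori, on each of which a power of $T$ is the identity or a Frobenius map.

Let $\omega=\lim\rho^{-k}\val\alpha_k$. Its coordinates are positive by \eqref{growth}, and $T\omega=\rho\omega$. It belongs to $\Q(\rho)^N$, being a spectral projection of $\val\alpha\in\Q^N$. Write $S_{\mathbb R}\subset S'_{\mathbb R}\subset\mathbb R^N$ for the spaces spanned by the cocharacters of $S$ and $S'$. We have $\val\alpha_k-\val\alpha\in S'_{\mathbb R}$, so $\omega\in S'_{\mathbb R}$. As $\rho$ is not an eigenvalue on $S'/S$, we get $\omega\in S_{\mathbb R}$. The ideal of $Y$ is therefore homogeneous for the grading $\deg z^v=v\cdot\omega$.

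So $\Kb[Y]$ is graded by $\Gamma=\Z^N\cdot\omega$. Choose a section $s$ of the homomorphism $\Z^N\to\Gamma$, and put $t^\gamma=z^{s(\gamma)}$. Then $\Kb[Y]=\Kb[Y]_0[t^\Gamma]$, where $\Kb[Y]_0$ is the part of degree zero. Let $F=\Frac\Kb[Y]_0$ and $\Omega=\overline F$. The pullback $\sigma$ by $T$ is injective on $\Kb[Y]$ and multiplies degrees by $\rho$. It induces a $\Kb$-endomorphism of the finitely generated field $F$, which we extend to an automorphism of $\Omega$. Moreover, $\sigma(t^\gamma)=\chi(\gamma)t^{\rho\gamma}$ for a homomorphism $\chi:\Gamma\to F^*$. We are in the setting of Section \ref{alg}.

Restricting each homogeneous component to $Y$ defines a homomorphism $\iota$ from $\K[[z]]$ to the field $H_F$ of elements of $H$ with coefficients in $F$. The support condition holds because the exponents lie in $\sum_i\N\omega_i$. The kernel of $\iota$ is $I\K[[z]]$, since $I$ is homogeneous and ideals of $\K[[z]]$ are closed. This ideal is thus prime, and equals $\mathfrak p$ by Lemma \ref{zero}. The same holds over every finite extension of $\K$. Hence $\Kb(\xi,f(\xi))/\Kb(\xi)$ is isomorphic to $F(t^\Gamma)(\iota f)/F(t^\Gamma)$.

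The matrix $A$ is defined at the generic point of $Y$, so $E_0(\iota f)$ is $\sigma$-stable. It is regular over $E_0$ by Proposition \ref{struct}(a). Comparing coefficients shows that $H_F$ is linearly disjoint from $\Omega$ over $F$, hence from $E_0$ over $F(t^\Gamma)$. By (F2), $F(t^\Gamma)(\iota f)$ is regular over $F(t^\Gamma)$. We can take $R=\Kb[z]$.

\subsection{The case where $\rho=q$ is a power of $p$}

Let $G_1$ and $G_2$ be the subtori whose cocharacters span $\ker(T-q)$ and $\operatorname{im}(T-q)$. The product map $G_1\times G_2\to G$ is an isogeny. Enlarging $\K$, write $\alpha=\beta\eta$ with $\beta\in G_1(\K)$ and $\eta\in G_2(\K)$. With $\eta_k=T^k\eta$, we have
\[
\alpha_k=\beta^{q^k}\eta_k,\qquad h(\eta_k)=o(q^k).
\]
Pass once more to a progression, as in Section \ref{red}, so that all subprogressions of $(\alpha_k,\eta_k)$ have the same irreducible closure. Let $Y_2$ be the closure of the $\eta_k$. Then $T(Y_2)=Y_2$.

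Following Adam and Denis (see \cite{Es}), we expand $\beta$ in a uniformizer $t_0\in\K$ for $\val$. Replacing $T$ by a power, we may assume that the residue field of $\K$ lies in $\F_q$. Then $\beta=b(t_0)$, where the coordinates of $b$ are algebraic Laurent series over $\F_q$. Choose $\mathcal U$ as in Section \ref{cond}, but for the closure of the sequence $(\alpha_k,\eta_k)$. It then has the required property for both $Y$ and $Y_2$.

Let $t$ and $\zeta$ be the classes in $\CC$ of $(t_0^{q^k})_k$ and $(\eta_k)_k$. The field $F=\Kb(\zeta)$ is the function field of $Y_2$. By \eqref{liou} with $c_1$ arbitrarily small, $w$ is trivial on $F$. Since $w(t)>0$, the closure of $F(t)$ in $\CC$ is $F((t))$. It contains the coordinates of $\xi=b(t)\zeta$ and of $f(\xi)$.

Define the $\Kb$-endomorphism $\sigma$ of $F$ by $\sigma(\zeta)=T\zeta$. Extend it to an automorphism of $\Omega=\overline F$, and then to $\Omega((t))$ by $\sigma(t)=t^q$. As $b(t)$ is a point of $G_1$, we have $\sigma(\xi)=b(t)^q\,T\zeta=T\xi$. Thus $\sigma(f(\xi))=A(\xi)f(\xi)$.

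\begin{lem}\label{fixed}
If $x\in F$ and $\sigma(x)=x^q$, then $x\in\F_q$.
\end{lem}

\begin{proof}
Write $x$ as a quotient of polynomials in $\zeta$, which we may take over $\K$. Fix $k$ such that the denominator does not vanish at $\eta_k$. It is also nonzero at $\eta_{k+j}$ for infinitely many $j$, and then $x(\eta_{k+j})=x(\eta_k)^{q^j}$. The left side has height $o(q^j)$. So $x(\eta_k)$ has height zero and lies in the finite constant field of $\K$. These points $\eta_k$ are dense in the irreducible variety $Y_2$. Hence $x$ is constant, and $x=\sigma(x)=x^q$.
\end{proof}

Let $\A$ be the algebraic closure of $\F_q(t)$ in $\F_q((t))$. By Lemma \ref{fixed}, Proposition \ref{struct}(b) applies to $\EE=\Omega(t,b(t),f(\xi))$. So $\EE$ is regular over $\Omega(t,a)$ for some $a\in\A$. Therefore
\begin{equation}\label{up}
\Omega\A(f(\xi))\text{ is regular over }\Omega\A.
\end{equation}

We now descend to the ring $R\subset R_T$ generated over $\Kb[z]$ by the $a(z^u)$ with $a\in\F_q[[z]]$ automatic. Since $uT=qu$, the character $z^u$ is trivial on $G_2$. So $y=\xi^u=b(t)^u$ lies in $\A$, and it has $t$-adic order $e\geq1$. Let $\A_0$ be the algebraic closure of $\F_q(y)$ in $\F_q((y))$. The field attached to $R$ in Proposition \ref{lift} is $M=\Kb(\xi)\A_0$. The extension $\F_q((y))/\A_0$ is regular, by Mac Lane's criterion as in Section \ref{alg}, and $\A/\A_0$ is algebraic. Hence
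\[
[\A:\A_0]\leq[\F_q((t)):\F_q((y))]=e.
\]

Let $F_0$ be generated over $\Kb$ by the elements $\xi^v=\zeta^v$, for the characters $z^v$ that are trivial on $G_1$. Since $G_2\to G/G_1$ is an isogeny, $F/F_0$ is finite. Consider the following tower and the tower of its closures in $F((t))$:
\[
F_0\A_0\subset M\subset F\A,\qquad F_0((y))\subset\widehat M\subset F((t)).
\]
The first has total degree at most $e[F:F_0]$, and the second has total degree exactly $e[F:F_0]$. The closure of a finite extension is its compositum with the closure of the base, so taking closures cannot increase the degree of either step. Both degrees are therefore preserved. In particular, $\widehat M$ is linearly disjoint from $F\A$ over $M$.

Moreover, $F((t))$ is linearly disjoint from $\Omega$ over $F$, hence from $\Omega\A$ over $F\A$. By (F2), $\widehat M$ is linearly disjoint over $M$ from the algebraic extension $\Omega\A$. As $M(f(\xi))\subset\widehat M$, we conclude from \eqref{up} and (F2) that $M(f(\xi))/M$ is regular. This proves Theorem \ref{main}.\qed

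\section{Proof of Corollaries \ref{dich} and \ref{indep}}\label{s4}

\begin{proof}[Proof of Corollary \ref{dich}]
We follow the scheme of \cite{AF1,F2}, over the field $E=\K(z,a(z))$. Its elements are polynomials in $a$ over $\K(z)$, so each has finitely many poles in the open unit disc. Their Laurent coefficients at $\alpha$ lie in $\K(\alpha,a(\alpha))$. Indeed, if $\Psi(z,X)$ is the minimal polynomial of $a$ with denominators cleared, then $\partial_X\Psi(z,a(z))$ is a nonzero series over a finite field. It cannot vanish at $\alpha$, so the implicit function theorem applies.

Add the function $1$ to $f$. Choose among the $f_i$ a basis $g_1=1,g_2,\dots,g_m$ of their span over $E$, with $g_2=g$ if $g$ is transcendental. Write $f=U\,(g_i)_i$, where $U$ is a matrix over $E$. The $g_i$ remain linearly independent over $\Kb(z,a)$, since $\K((z))$ and $\Kb$ are linearly disjoint over $\K$.

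Call $\beta$ \emph{good} if it is regular and not a pole of $U$. The linear relations between the $f_i$ over $\Kb[z,a]$ form a module of rank $n-m$, so their values at $\beta$ span a space of dimension at most $n-m$. By Theorem \ref{one}, the $f_i(\beta)$ span a $\Kb$-space of dimension at least $m$. Hence $g_1(\beta),\dots,g_m(\beta)$ are linearly independent over $\Kb$ for every good $\beta$. All but finitely many algebraic $\beta$ with $0<|\beta|\leq r$ are good, and part 2 follows.

For part 1, take $k$ so large that $\beta=\alpha^{d^k}$ is good. By \eqref{sys}, we can write $g(z)=\sum_ic_i(z)g_i(z^{d^k})$ with $c_i\in E$. No $c_i$ has a pole at $\alpha$, since the terms of highest pole order would give a linear relation over $\Kb$ between the $g_i(\beta)$. So $g(\alpha)=\sum_ic_i(\alpha)g_i(\beta)$. If this number is algebraic, it equals $c_1(\alpha)\in\K(\alpha,a(\alpha))$.
\end{proof}

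\begin{proof}[Proof of Corollary \ref{indep}]
Make the reductions of Section \ref{red}. In Theorem \ref{PR} we must have $S=S'$, so $Y$ is a coset of $S$. Its image in $G/S$ is fixed by $T$, and is a torsion point because $T-1$ is an isogeny. If $S\neq G$, some nontrivial character equals $1$ on $Y$, contrary to $T$-independence. So $Y=G$, and the orbit is dense. Part 1 now follows from Lemma \ref{zero}, part 2 from Section \ref{nonfrob}, and part 3 from Theorem \ref{main}.
\end{proof}

\section{Examples}\label{s5}

\subsection{An application of Theorem \ref{main}}

Let $(F_k)$ be the Fibonacci sequence, with $F_0=0$ and $F_1=1$.

\begin{prop}
If $\beta_1,\dots,\beta_r\in\Kb$ are multiplicatively independent and $0<|\beta_i|<1$, then the $r$ numbers $\sum_{k\geq1}\beta_i^{F_k}$ are algebraically independent over $\Kb$.
\end{prop}

\begin{proof}
The series $g(x,y)=\sum_{k\geq0}x^{F_{k+1}}y^{F_k}$ satisfies $g(xy,x)=g(x,y)-x$. So $1,g(x_1,y_1),\dots,g(x_r,y_r)$ satisfy a system \eqref{sysN} in which $T$ has $r$ diagonal blocks $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. The point $(\beta_1,1,\dots,\beta_r,1)$ is regular. It is $T$-independent because the vectors $(F_{k+1},F_k)$ are pairwise nonproportional. No positive power of $(1\pm\sqrt5)/2$ is rational, so Corollary \ref{indep} applies.

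The series $g$ is not rational, since $g(x,x)$ has infinitely many terms and unbounded gaps. By part 2 of the corollary it is transcendental. The $g(x_i,y_i)$ involve disjoint sets of variables, so they are algebraically independent. Part 3 gives the result.
\end{proof}

\subsection{Every automatic series is needed}\label{sharp}

Let $d$ be a power of $p$, and let $a\in\F_d[[z]]$ be automatic of degree $n$ over $\F_d(z)$. Put $f=(1,a,\dots,a^{n-1})$. By separability, the entries $a^{id}$ of $f(z^d)$ also form a basis of $\F_d(z,a)$ over $\F_d(z)$. So $f$ satisfies \eqref{sys} with $A\in\GL_n(\F_d(z))$, and every algebraic $\alpha$ with $0<|\alpha|<1$ is regular.

The $n-1$ independent linear forms $X_{i+1}-a(\alpha)^iX_1$ vanish at $f(\alpha)$. Suppose that they lift with coefficients in some ring $R$ of power series converging at $\alpha$. The lifted forms are independent, since one of their maximal minors is nonzero at $\alpha$. Cramer's rule then gives $a\in\Frac R$. Thus no smaller field of coefficients than the one generated over $\Kb(z)$ by all automatic series over $\F_d$ can serve for all $d$-Mahler systems.

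\subsection{The variety $V$ is needed}\label{additive}

Let $q$ be a power of $p$ and let $g(z)=\sum_{k\geq0}\theta^kz^{q^k}$, so that $\theta g(z^q)=g(z)-z$. Its Newton polygon shows that $g$ has infinitely many zeros in the open unit disc, so $g$ is transcendental. Hence $g(z_1),g(z_2),g(z_3)$ are algebraically independent over the algebraic closure of $\Kb(z_1,z_2,z_3)$. Together with $1$, they satisfy \eqref{sysN} with $T=qI_3$. The regular point
\[
(\beta_1,\beta_2,\beta_3)=\Bigl(\frac1\theta,\ \frac1{\theta^2+1},\ \frac{\theta^2+\theta+1}{\theta(\theta^2+1)}\Bigr)
\]
has multiplicatively independent coordinates. Yet $\beta_3=\beta_1+\beta_2$ and $g$ is additive, so $g(\beta_3)=g(\beta_1)+g(\beta_2)$. The literal analogue of the lifting theorem of \cite{AF2} is therefore false in characteristic $p$, even with arbitrary algebraic functions as coefficients. In accordance with Theorem \ref{main}, the relation holds on $V$, which lies in the plane $z_3=z_1+z_2$.

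\end{document}
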